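# SPECTRUM OF INTERCEPTS OF INTERACTING NONCRITICAL POLYAKOV STRING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open bosonic string in the range $1<d<25$ is considered, with an arbitrary unitary longitudinal sector of central charge $26-d$. Jaskólski and Meissner derived from the Polyakov path integral a consistent free string whose intercepts fill the half-line $\alpha_0\le (d-1)/24$. They suggested that in the interacting theory this half-line can be truncated to a point. It is shown that no discrete truncation is possible, and that a different longitudinal sector does not help. Suppose a string admits a nonzero covariant and factorizing tree interaction, with bounded vertex operators for its isolated states. Then either it has intercept one, or its essential spectrum of intercepts extends at least up to $(d-1)/24$. The bound is attained by the Jaskólski–Meissner string. In terms of boundary conformal field theory with $1<c\le 24$, discreteness of the spectrum implies the existence of a vacuum.

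## 1 Introduction

This paper deals with the question of which consistent free noncritical strings remain consistent when they are allowed to join and split.

Jaskólski and Meissner [1] showed that for $1<d<25$ the Polyakov sum over bordered surfaces defines a ghost-free quantum string, equivalent to the Fairlie–Chodos–Thorn (FCT) model [2]. Its longitudinal sector is a Fock space with
$$
L_n=\tfrac12\sum_m :\!\beta_m\beta_{n-m}\!:+\,inQ\beta_n+\tfrac12Q^2\delta_{n,0},\qquad Q^2=\frac{25-d}{12},\qquad \beta_n^+=\beta_{-n}. \tag{1}
$$
The Liouville momentum $\beta_0=p$ takes all real values, and each value gives a string with intercept $\alpha_0=\frac{d-1}{24}-\frac{p^2}{2}$. The model thus has two defects, a continuous range of intercepts and tachyons. The authors of [1] proposed a truncation at $p=0$ and singled out the consistency of the interaction as their main open problem.

Two lines of later work bear on this problem. The first concerns the massive strings themselves. Their no-ghost theorem was extended to a continuous and a discrete series of free models [3], which were then formulated in the light-cone gauge [4]. Hadasz and Jaskólski [5] studied the joining-splitting interaction of closed strings of the discrete series. They found that its Lorentz covariance amounts to the standard conformal anomaly and Ward identities in the longitudinal sector. They also noted that correlators with a single Liouville conformal family cannot factorize on the free spectrum. This is the closest earlier result we know. It leaves open all spectra with infinitely many families, such as a lattice of momenta. Recent constraints on the intercept from factorization [11] concern particular families of Koba–Nielsen integrands.

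The second line is the conformal bootstrap. Modular invariance bounds the lowest state of a theory [6,7], with the threshold $(c-1)/24$ for each chirality. The same threshold appears at genus zero in the fusion kernel [8]. A bound on the lowest state does not decide whether the spectrum can be discrete. In fact there are modular invariant partition functions with a discrete spectrum and no vacuum, and the simplest is a lattice of Liouville momenta [7,9]. In current treatments of compact bulk and boundary theories the vacuum is postulated together with discreteness [10].

Our main result settles the truncation problem for open strings, with any unitary longitudinal sector. The interaction is required to be cyclic, to factorize on the free spectrum and to respect the Virasoro constraints. Isolated states are required to have bounded vertex operators. We prove that for every nonzero interaction of this kind
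$$
\text{either}\quad \ker L_0\ne0\qquad\text{or}\qquad \inf\operatorname{spec}_{\rm ess}L_0\le\frac{25-d}{24}, \tag{2}
$$
where $L_0$ acts in the longitudinal sector. In the first case the intercept is one, as for the critical string. In the second case there are infinitely many scalar tachyons, with an essential spectrum of $\alpha'M^2$ starting at or below $-(d-1)/24$. The string of [1] carries an interaction and gives equality. No loop amplitude or closed string sector is used.

The proof runs as follows. If (2) fails, the lowest interacting state defines a positive boundary field of weight $0<h<1$. We use this field as a repulsive potential at both ends of the string. Reflection positivity in the crossed channel keeps the energy below $c/24$, however strong the potential is. The states must then escape to infinity in the Hilbert space at bounded energy.

Several ideas are borrowed. The statement is modelled on Brooks' theorem on the essential spectrum of manifolds of infinite volume [12]. The energy bound is a version of the attraction between mirror-symmetric bodies [13]. The exchange of channels to estimate a field goes back to the use of Nelson's symmetry [14].

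The paper is arranged in the following way. Section 2 defines the interaction and exhibits it for the FCT string. Section 3 contains the proof of (2), and the theorem is stated in Subsect. 3.5. Section 4 discusses its consequences and limits. Three calculations are placed in the appendices.

## 2 Interacting noncritical string

### 2.1 Space of states

A *longitudinal sector* is a separable Hilbert space $H$ which is a direct sum or integral of unitary highest weight Virasoro modules with $c=26-d$. Thus $1<c\le24$. From now on $L_k$ are the generators in $H$, and
$$
h_c=\frac{c-1}{24}=\frac{25-d}{24}<1 .
$$
The string is obtained by tensoring $H$ with the Fock space of the $d$ coordinates and imposing the Virasoro constraints. A primary of weight $h$ gives a scalar with $\alpha'M^2=h-1$, on a trajectory of intercept $\alpha_0=1-h$. We write $E_{\rm ess}$ for the bottom of the essential spectrum of $L_0$, with $E_{\rm ess}=\infty$ if there is none.

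We use three standard facts. First, put $T(z)=\sum L_kz^{-k-2}$. By the linear energy bounds [15], the series $e^{-\epsilon L_0}T(z)e^{-\epsilon L_0}$ converges absolutely in norm for $|z|=1$ and $\epsilon>0$.

Second, let $f=\sum f_ke^{ik\vartheta}$ be smooth and non-negative, with at least one zero. The quantum energy inequality [16], written on the circle, states that
$$
\sum_kf_kL_k\ \ge\ \frac{c}{48\pi}\int_0^{2\pi}\Big(f-\frac{f'^2}{f}\Big)d\vartheta . \tag{3}
$$
It follows in each unitary module from $L_0\ge0$ and the Schwarzian transformation law.

Third, on a bounded connected domain in $\mathbb C^n$, the evaluations on a set of uniqueness span a dense subspace of the dual of the Bergman space. So the value of a holomorphic function at any point, or its integral over a compact arc, is a limit of finite combinations of its values on that set. The limit is uniform on bounded families of functions. We call this the *approximation principle*.

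### 2.2 Interaction

Let $\mathcal D$ be a dense subspace of the space of primaries. We assume it is invariant under $e^{tL_0}$, $t\in\mathbb R$, and under an antiunitary involution $\psi\mapsto\psi^*$ commuting with $L_0$. For a continuous spectrum its elements are wave packets.

A *word* is a non-empty formal product $\psi_1(x_1)\cdots\psi_n(x_n)$ with $\psi_j\in\mathcal D$, at distinct points of $\mathbb R\cup\{\infty\}$. It is linear in each letter, and only the positions of the letters matter. A *polynomial* is a linear combination of words.

An increasing map $g$ acts by $\psi(x)\mapsto(g'(x)^{L_0}\psi)(gx)$, with the coordinate $-1/x$ at infinity. A decreasing map acts antilinearly, with $|g'|$ and $\psi^*$ in place of $g'$ and $\psi$. We write $ra$ for $a$ dilated by $r>0$. We need two commuting reflections,
$$
\iota(x)=1/x,\qquad \theta(x)=-x .
$$

An *interaction* is a linear functional $\langle a\rangle$ on words of at least two letters, with the following properties.

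**(I) Covariance.** For a real Möbius map $g$, $\langle ga\rangle$ equals $\langle a\rangle$ if $g$ preserves the orientation and $\overline{\langle a\rangle}$ if it reverses it.

**(II) Factorization.** There is a linear map $\Phi$ from polynomials supported in $(-1,1)$ to $H$ such that
$$
\Phi(\psi(0))=\psi,\qquad (\Phi(a),\Phi(a'))=\langle\iota a\cdot a'\rangle .
$$

**(III) Ward identities.** For a word $a$, the vector $\Phi(a)$ is smooth in the $x_j$ and in the parameters $t_j$ of the rescalings $\psi_j\mapsto e^{t_jL_0}\psi_j$. It lies in the domain of $L_0$, and
$$
L_k\Phi(a)=\sum_j\big(x_j^{k+1}\partial_{x_j}+(k+1)x_j^k\,\partial_{t_j}\big)\Phi(a),\qquad k\ge-1 .
$$

The interaction is *nonzero* if $\Phi(a)\neq0$ for some word of two letters.

The integrand of a tree amplitude is $\langle a\rangle$ times the Koba–Nielsen factor. Condition (I) is its cyclic symmetry, (II) is its factorization on the free spectrum, and (III) makes the spurious states decouple. Chan–Paton factors are allowed, and no identity field is assumed.

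For part of the theorem we need one more condition.

**(IV) Boundedness.** If $\varphi$ is a primary eigenvector of $L_0$ with eigenvalue below $E_{\rm ess}$, then $\varphi\in\mathcal D$, and the map $\Phi(a)\mapsto\Phi(\varphi(x)\cdot ra)$ is bounded for $0<r<x<1$.

This says that a strip of finite length which emits an isolated state is a bounded operator, as in Segal's axioms [17]. It holds whenever the annulus with the two insertions $\varphi,\varphi^*$ is finite at fixed modulus, since that amplitude is a squared Hilbert–Schmidt norm.

By (III), $e^{-tL_0}\Phi(a)=\Phi(e^{-t}a)$. Hence $\Phi(a)$ lies in the domain of $e^{\epsilon L_0}$ for some $\epsilon>0$. Similarly, the unitary group generated by $L_{-1}-L_1$ implements the increasing Möbius automorphisms $g$ of $(-1,1)$. We write this as $\Gamma(g)\Phi(a)=\Phi(ga)$.

The map $y(x)=(x-1)/(x+1)$ satisfies $y\theta=\iota y$. For $a$ supported in $(0,\infty)$ it defines the vector of the crossed channel, $\Psi(a)=\Phi(ya)$, and
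$$
(\Psi(a),\Psi(a'))=\langle\theta a\cdot a'\rangle . \tag{4}
$$

### 2.3 The FCT string

The space of [1] is $H=L^2(\mathbb R,dp)\otimes{\rm Fock}$ with the generators (1). It carries the linear dilaton interaction [2,18]. We check that this known construction satisfies our conditions, since it shows that (2) is sharp.

Let $\mathcal D$ consist of the entire functions $f(p)$ which decay faster than every Gaussian in each horizontal strip. It contains $e^{-p^4+ikp}$ for all real $k$, so it is dense. On $\mathcal D$ one has $L_0=(p^2+Q^2)/2$. Put $f^*(p)=\overline{f(-\bar p)}$ and $\gamma_j=p_j-iQ$, and define
$$
\langle f_1(x_1)\cdots f_n(x_n)\rangle=\int\prod_{j<n}dp_j\prod_jf_j(p_j)\prod_{i<j}|x_i-x_j|^{\gamma_i\gamma_j},\qquad\sum_j\gamma_j=-2iQ. \tag{5}
$$
The constraint determines $p_n$. By Cauchy's theorem the contours can be translated, so (5) does not depend on which momentum is eliminated. Condition (I) follows from $\sum_{j\ne i}\gamma_i\gamma_j=-(p_i^2+Q^2)$ and, for reflections, from the substitution $p_j\mapsto-\bar p_j$.

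Define the component of $\Phi$ with momentum $p$ by the same integral, with the constraint $\sum\gamma_j=p-iQ$ and the additional factor
$$
\exp\Big(\sum_{m\ge1}\frac{\beta_{-m}}m\sum_j\gamma_jx_j^m\Big)|0\rangle .
$$
The norm of this vector grows at most like the exponential of a quadratic form in the momenta. Hence all the integrals and their derivatives converge.

The integrand is the usual product of free vertex operators, which gives (III). The scalar product of two such coherent vectors is $\prod(1-x_ix_j')^{-\gamma_i\bar\gamma'_j}$. Assigning the charge $-\bar\gamma_j'$ to the point $1/x'_j$ and integrating over $p$ reproduces (5), which gives (II). Condition (IV) is empty, because the spectrum of $L_0$ is $[h_c,\infty)$.

## 3 Spectrum of intercepts

Throughout this section the interaction is nonzero and satisfies (I)–(III).

### 3.1 Symmetric states

Let $\mathcal F$ be either $\mathcal D$ or the line spanned by an eigenvector $\varphi=\varphi^*\in\mathcal D$. In the latter case we use the subscript $\varphi$.

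Let $\mathcal C_{\mathcal F}$ be the closed convex cone generated by the vectors $\Phi(\theta a\cdot a)$, where $a$ is a polynomial with letters in $\mathcal F$, supported in $(0,1)$. By (4),
$$
(\Phi(\theta a\cdot a),\Phi(\theta a'\cdot a'))=\|\Psi(\iota a\cdot a')\|^2\ge0. \tag{6}
$$

Let $H_{\mathcal F}$ be the closed span of $\mathcal C_{\mathcal F}$. By polarization it is spanned by the words with letters on both sides of the origin. It contains $\Phi(a)$ for every word $a$ in $\mathcal F$ of at least two letters. Indeed, $\Gamma(g)\Phi(a)$ is real analytic in $g$ and belongs to $H_{\mathcal F}$ for an open set of $g$. Hence $H_{\mathcal F}$ reduces $L_0$ and the $\Gamma(g)$, and $H_{\mathcal D}\ne0$.

The following property of the cone is proved in Appendix B.

**(T)** *Let $\xi_n\in\mathcal C_{\mathcal D}$ be unit vectors whose spectral measures for $L_0$ converge weakly to a probability measure $\mu$. If $\min\operatorname{supp}\mu\le c/24$, then $\min\operatorname{supp}\mu\le h_c$.*

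The vectors themselves need not converge.

### 3.2 Transition amplitude

We pass to the strip, with time $s=\log|x|$. Let $\varphi=\varphi^*$ be an eigenvector of weight $h$ to which (IV) applies, and put $\varphi_\pm(s)=e^{hs}\varphi(\pm e^s)$.

A *decoration* of a strip of length $\tau$ is a finite sum
$$
u=u_0+\sum_ju_j\varphi_+(s_j),\qquad -\tau/2<s_j<\tau/2,
$$
with complex coefficients. The transition operator with $u$ on one edge and the mirror image of $u'$ on the other is
$$
P(u,u')\Phi(a)=\Phi\big(e^{-\tau/2}(u\cdot\theta u')\cdot e^{-\tau}a\big).
$$
It is bounded on $H_\varphi$ and norm continuous in the $u_j,s_j$ (Appendix C). Its adjoint is $P(\iota u,\iota u')$. The operator $P(u,u)$ preserves $\mathcal C_\varphi$. For $\mathcal F=\mathcal D$ we allow only $P(1,1)=e^{-\tau L_0}$, and then (IV) is not needed.

For $0<\lambda<1$, let $P_\lambda(u,u')$ be obtained by the contraction $s\mapsto\lambda s$, which makes the strip relatively wider. Its length is $\lambda\tau$, and $u$ becomes $u_0+\lambda^h\sum u_j\varphi_+(\lambda s_j)$. We claim that if $P_\lambda(u,u')$ is self-adjoint, then on $H_{\mathcal F}$
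$$
\|P_\lambda(u,u')\|\le e^{c\tau/24}\,\|P(u,u)\|^{1/2}\,\|P(u',u')\|^{1/2}. \tag{7}
$$

In Appendix A we construct increasing diffeomorphisms $F_R$ of the $s$ axis such that
$$
\|\Psi(F_Ra)\|^2\le\lambda^{-c/12}e^{cR/12}\|\Psi(a)\|^2 \tag{8}
$$
for every polynomial $a$ on the positive half-line. For each $\epsilon>0$ they satisfy $F_R(s)-\lambda s\to0$ and $F_R'(s)\to\lambda$ as $R\to\infty$, uniformly on $|s|\le(1-\epsilon)R$.

To derive (7), take $v=\Phi(w\cdot\theta w')$ with words $w,w'$ supported in $(0,1)$. By (II) and (4),
$$
(v,P_\lambda(u,u')^Nv)=(\Psi(a_N'),\Psi(a_N)).
$$
Here $a_N$ consists of $w$, then $N$ consecutive contracted copies of $u$, then $\iota w$, centred at $s=0$. The polynomial $a_N'$ is built from $w'$ and $u'$ in the same way.

Put $R=(1+\epsilon)N\tau/2$. Then $F_R^{-1}a_N$ consists of $N$ copies of $u$ at the original spacing, between two fixed end words. This holds up to errors in positions and scale factors which tend to zero uniformly. Evaluating its norm in the direct channel gives
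$$
\|\Psi(F_R^{-1}a_N)\|^2\le C\big(\|P(u,u)\|+o(1)\big)^N .
$$

Now apply (8) and the Schwarz inequality, and let $\epsilon\to0$. It follows that $\limsup_N|(v,P_\lambda^Nv)|^{1/N}$ is at most the right side of (7). This limit is the largest modulus of a point in the spectral support of $v$. The vectors $v$ span a dense subspace of $H_{\mathcal F}$, so (7) follows.

### 3.3 The lowest state

Let $h$ be the bottom of the spectrum of $L_0$ on $H_{\mathcal D}$. Taking $u=u'=1$ and $\lambda\to0$ in (7) gives $h\le c/24$. The cone $\mathcal C_{\mathcal D}$ spans $H_{\mathcal D}$ and is invariant under $e^{-tL_0}$. It therefore contains unit vectors whose spectral measures concentrate at $h$. By (T),
$$
h\le h_c. \tag{9}
$$

From here until the end of the proof we assume (IV) and suppose that
$$
\ker L_0=0,\qquad E_{\rm ess}>h_c. \tag{10}
$$
Then $h$ is an isolated eigenvalue and $0<h<1$. For some $\xi\in\mathcal C_{\mathcal D}$ the vector
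$$
\varphi=\lim_{t\to\infty}e^{-t(L_0-h)}\xi\ \in\ \mathcal C_{\mathcal D}
$$
is nonzero. It is primary because $h<1$, so (IV) applies to it. Covariance under $\theta$ gives $(\eta,\psi^*)=\overline{(\eta,\psi)}$ for $\eta\in\mathcal C_{\mathcal D}$ and $\psi\in\mathcal D$. Hence $\varphi^*=\varphi$.

The space $H_\varphi$ is nonzero. Otherwise every four-point correlator with two adjacent letters $\varphi$ would vanish, and so would the norm of every $\Phi(\varphi(x)\psi(x'))$. By (I) and (II), $\varphi$ would then be orthogonal to $H_{\mathcal D}$.

The field $\varphi$ is positive: for every polynomial $a$ supported in $(-1,1)$,
$$
\langle\iota a\cdot\varphi(\pm1)\cdot a\rangle\ge0. \tag{11}
$$
To see this, apply $y^{-1}$. It takes $-1$ to $0$ and $\iota a\cdot a$ to $\theta a'\cdot a'$, with $a'$ on the positive half-line. A dilation moves $a'$ into $(1,\infty)$. The correlator with $\varphi(-1)$ is thus a positive multiple of $(\eta,\varphi)$ for some $\eta\in\mathcal C_{\mathcal D}$, and (6) applies. The other sign follows by applying $\theta$.

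By (IV) and (11), $\varphi_\pm=\varphi(\pm1)$ are non-negative forms. The operators $e^{-tL_0}\varphi_\pm e^{-t'L_0}$ are bounded on the closed span of all the $\Phi(a)$, and are holomorphic for $\operatorname{Re}t,\operatorname{Re}t'>0$.

Take $\tau=1$, $u=\varphi_+(0)$ and $u'=1$ in (7), and then the same with the edges exchanged. On $H_\varphi$ this gives
$$
\|e^{-\lambda L_0/2}\varphi_\pm e^{-\lambda L_0/2}\|\le C\lambda^{-h},\qquad0<\lambda<1. \tag{12}
$$

Fix $\gamma\in(h,1)$ and put $Z=1+L_0$. Decompose $\xi\in H_\varphi$ into components $\xi_j$ with $2^j\le Z<2^{j+1}$. Positivity and (12) give
$$
(\xi,\varphi_\pm\xi)^{1/2}\le C\sum_j2^{jh/2}\|\xi_j\|\le C'\|Z^{\gamma/2}\xi\| .
$$
Therefore, on $H_\varphi$,
$$
\varphi_\pm=Z^{\gamma/2}W_\pm Z^{\gamma/2}\qquad\text{with bounded }W_\pm\ge0. \tag{13}
$$

### 3.4 Boundary potential

We now work in $H_\varphi$, with a short strip of length $\delta$. Put
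$$
K_\delta=\frac{1-e^{-\delta L_0}}{\delta},\qquad\|\xi\|_\delta^2=(\xi,(1+K_\delta)\xi),\qquad G(s,s')=P(\varphi_+(s),\varphi_+(s')).
$$
Let $U_\delta$ be the rectangle $|\operatorname{Re}s|<\delta/10$, $|\operatorname{Im}s|<\pi/4$. Appendix C shows that $G$ extends to a bounded holomorphic function on $U_\delta\times U_\delta$, and that there
$$
|(\xi,G(s,s')\xi)|\le C\delta^{-\gamma}\|\xi\|_\delta^2, \tag{14}
$$
with $C$ independent of $\delta$.

The potential is $\varphi$ averaged over an interval of Minkowski time:
$$
B_\pm=\int_{-1/2}^{1/2}e^{-(\delta/2-i\vartheta)L_0}\,\varphi_\pm\,e^{-(\delta/2+i\vartheta)L_0}\,d\vartheta\ \ge\ 0 .
$$
We give it the coupling $\kappa=\delta^{-(1-\gamma)/4}$, which diverges as $\delta\to0$, and define
$$
P=e^{-\delta L_0}-\kappa\delta\,(B_++B_-)+\kappa^2\delta^2\int_{-1/2}^{1/2}\!\int_{-1/2}^{1/2}G(i\vartheta,i\vartheta')\,d\vartheta\,d\vartheta'. \tag{15}
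$$

By the approximation principle on $U_\delta$, the operator $P$ is a norm limit of operators $P(u,u)$ with $u=1+\sum u_j\varphi_+(s_j)$ and real $s_j$. Replacing $u$ by $(u+\iota u)/2$, we may assume $\iota u=u$. So $P$ is self-adjoint and preserves $\mathcal C_\varphi$.

Fix such a $u$ and a nonzero word vector $v\in H_\varphi$. Then $(v,P_\lambda(u,u)v)\to\|v\|^2$ as $\lambda\to0$, because every insertion carries a factor $\lambda^h$ and the correlators stay bounded. This is where $h>0$ is used. By (7), $\|P(u,u)\|\ge e^{-c\delta/24}$, and in the limit
$$
\|P\|\ge e^{-c\delta/24}. \tag{16}
$$

By (12) and (14), the last two terms of (15) tend to zero in norm as $\delta\to0$. For small $\delta$, $\|P\|$ is therefore the top of the spectrum of $P$.

Some vector of $\mathcal C_\varphi$ has spectral support reaching within $\delta^2$ of this top. Applying a high power of $P$ to it and normalizing, we obtain a unit vector $\xi_\delta\in\mathcal C_\varphi$ with
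$$
(\xi_\delta,P\xi_\delta)\ge e^{-c\delta/24}-2\delta^2 .
$$
Insert (14) and (15), and use $\kappa^2\delta^{1-\gamma}\to0$. The result is
$$
(1-o(1))\,(\xi_\delta,K_\delta\xi_\delta)+\kappa\,(\xi_\delta,(B_++B_-)\xi_\delta)\le\frac c{24}+o(1). \tag{17}
$$
Thus $\|\xi_\delta\|_\delta$ is bounded and $(\xi_\delta,B_\pm\xi_\delta)\to0$.

### 3.5 Essential spectrum and no-truncation theorem

We first show that $\xi_\delta\to0$ weakly. Let $w$ be a word in $\varphi$ supported in $|x|<e^{-r}$. The function
$$
f_\delta(s)=(\xi_\delta,e^{sL_0}\varphi_\pm e^{-sL_0}\Phi(w))
$$
is holomorphic in $-r<\operatorname{Re}s<0$, and is locally bounded there uniformly in $\delta$.

Apply the Schwarz inequality to the form $\varphi_\pm$. Together with (13) it gives $|f_\delta|\le C\|\xi_\delta\|_\delta$ on the strip $-r/2\le\operatorname{Re}s\le-\delta/2$. On the edge of this strip it gives
$$
\int_{-1/2}^{1/2}|f_\delta(-\delta/2+i\vartheta)|^2d\vartheta\le C\,(\xi_\delta,B_\pm\xi_\delta)\to0 .
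$$
Seen from a fixed interior point, harmonic measure on this segment has a density bounded above and below uniformly in $\delta$. Since $\log|f_\delta|$ is subharmonic, $f_\delta\to0$ for $-r/2<\operatorname{Re}s<0$. By Vitali's theorem the same holds for $-r<\operatorname{Re}s<0$.

For real $s$ one has $f_\delta(s)=(\xi_\delta,\Phi(\varphi_\pm(s)\cdot w))$. As $w$, $r$, $s$ and the sign vary, these vectors span a dense subspace of $H_\varphi$. This proves the weak convergence.

On the other hand, by (17) the spectral measures of $L_0$ in the states $\xi_\delta$ are tight as $\delta\to0$. Along a sequence they converge to a probability measure $\mu$ of mean at most $c/24$. By (T), $\min\operatorname{supp}\mu\le h_c$.

Choose $h_c<E<E_{\rm ess}$. The projection of $\xi_\delta$ on $L_0<E$ then stays away from zero along the sequence. This projection has finite rank, which contradicts the weak convergence. Hence (10) is impossible. Together with (9) and Subsect. 2.3 this proves the following.

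**Theorem.** *Let $1<d<25$, and let a longitudinal sector $H$ carry a nonzero interaction satisfying* (I)–(III). *Then*
$$
\inf\operatorname{spec}L_0\le\frac{25-d}{24}.
$$
*If* (IV) *also holds, then either $H$ contains a normalizable state of weight zero, or*
$$
\inf\operatorname{spec}_{\rm ess}L_0\le\frac{25-d}{24}.
$$
*The FCT string with the interaction* (5) *satisfies* (I)–(IV), *has no state of weight zero, and turns both inequalities into equalities.*

## 4 Conclusions

Consider any truncation of the string of [1], that is, any direct sum or integral of the Fock modules (1) with arbitrary multiplicities. Its primaries have the weights $h_c+p^2/2>0$. By the theorem, an interaction satisfying (I)–(IV) requires the primaries with $|p|<\epsilon$ to form an infinite-dimensional space for every $\epsilon>0$. This excludes the truncation at $p=0$ proposed in [1], every lattice of momenta, and every other locally finite set of momenta with finite multiplicities. The tachyon-free truncation $p^2\ge(d-1)/12$ is already excluded by (I)–(III).

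A different longitudinal sector cannot remove either defect. An interacting open string with a discrete spectrum has intercept one. This case does occur: the vacuum module with all correlators equal to one gives the noncritical Nambu–Goto string [22]. Every interacting string with a smaller leading intercept has essential spectrum of $\alpha'M^2$ at or below $-(d-1)/24$, which is $-1/8$ in four dimensions. In this sense the string derived from the Polyakov path integral is the least tachyonic one.

Several questions remain open.

*Shape of the essential spectrum.* The theorem allows a continuum, an accumulation point or an infinitely degenerate level. We have not shown that a continuum must occur.

*The conditions.* We do not know whether the boundedness in (IV) follows from the other conditions. Interactions which violate the Ward identities, or which do not factorize on $H$, lie outside the theorem. The conditions concern world-sheet correlators, and the integration over moduli is not discussed.

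*Closed and fermionic strings.* The proof uses a positive boundary field, and for closed strings a bulk potential would be needed. The GSO projection removes the tachyon from some free fermionic massive strings (see [5] and references there). Whether their spectrum can stay discrete under interaction is not decided here.

## Appendix A

In this appendix we prove (8). Consider the vector field $v_R(s)\partial_s$ with
$$
v_R(s)=-s-\log(1+e^{-s-R})+\log(1+e^{s-R}).
$$
In the coordinate $y=\tanh(s/2)$ it becomes $V(y)\partial_y$, where
$$
V(y)=-(1-y^2)\operatorname{artanh}\big(y\tanh\tfrac R2\big)=\sum_{k\ge0}V_ky^{k+1}.
$$
This function is holomorphic in a neighbourhood of the closed unit disc. By (III), along its flow $\dot\Psi=\sum V_kL_k\Psi$. Hence
$$
\frac d{dt}\|\Psi\|^2=-\Big(\Psi,\sum_kf_kL_k\Psi\Big),\qquad f(\vartheta)=-2\operatorname{Re}\frac{V(y)}y\Big|_{y=e^{i\vartheta}} .
$$

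The unit circle corresponds to $s=\sigma\pm i\pi/2$, where $|d\vartheta|=d\sigma/\cosh\sigma$. Since $V/y=v_R/\sinh s$,
$$
f=\frac{m(\sigma)}{\cosh\sigma},\qquad m(\sigma)=-2\operatorname{Im}v_R(\sigma+\tfrac{i\pi}2)=\int_{-R}^R\frac{dr}{\cosh(\sigma+r)}>0 .
$$
The function $f$ is smooth and vanishes at $y=\pm1$. One integration by parts gives
$$
\int_0^{2\pi}\Big(f-\frac{f'^2}f\Big)d\vartheta=-2\int_{\mathbb R}\Big(m+\frac{m'^2}m\Big)d\sigma .
$$
We have $\int m=2\pi R$, $|m'|\le m$ and $\int|m'|\le2\pi$. So (3) implies
$$
\frac d{dt}\|\Psi\|^2\le\frac c{12}(R+1)\|\Psi\|^2 .
$$

Let $F_R$ be the flow of the time-dependent field $v_{Re^{-t}}$ from $t=0$ to $t=\log(1/\lambda)$. Integrating the last inequality gives (8).

Finally, $v_R+s$ and $v_R'+1$ are $O(e^{|s|-R})$. A trajectory starting in $|s|\le(1-\epsilon)R$ therefore follows $se^{-t}$ with an exponentially small error, and the same is true of its derivative in $s$. This gives the stated asymptotics of $F_R$.

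## Appendix B

In this appendix we prove (T). Here $h$ denotes $\min\operatorname{supp}\mu$, so $h\le c/24\le1$.

*Positivity with insertions of $T$.* For a finite set $\mathbf z$ of distinct points put $T(\mathbf z)=\prod T(z)$ and $\theta T(\mathbf z)=\prod T(-\bar z)$. Correlators with such insertions are defined by the Ward recursion [19], with $\partial_{t_j}$ in place of the weights. They are rational in the $z$ and Möbius covariant. By (II) and (III) they coincide with the operator expressions in either channel, whenever the $z$ are radially ordered in an annulus free of letters.

Let $a$ be a polynomial on the positive half-line. The kernel $\langle\theta T(\mathbf z)\,\theta a\cdot T(\mathbf z')\,a\rangle$ is a Gram kernel of the crossed channel for an open set of points near the imaginary axis. By the approximation principle it is positive definite for all points of the right half-plane away from the letters. The decomposition used in (6) then shows that
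$$
(\xi,\theta T(\mathbf z)\,T(\mathbf z')\,\xi) \tag{18}
$$
is a positive definite kernel whenever $\xi$ is a finite sum of generators of $\mathcal C_{\mathcal D}$. After a small perturbation we may assume that the $\xi_n$ are such sums.

*Passage to a highest weight state.* Choose $t_n\to\infty$ so slowly that the normalized vectors $\zeta_n\propto e^{-t_nL_0}\xi_n$ satisfy
$$
\|e^{rL_0}(L_0-h)\zeta_n\|\to0\qquad\text{for every }r .
$$
This is possible by a diagonal argument. Since $(L_0-h+k)L_k\zeta_n=L_k(L_0-h)\zeta_n$, we get $L_k\zeta_n\to0$ in the same norms for $k>h$.

If $h=1$, put $\eta_n=L_1\zeta_n$. Then $L_0\eta_n\to0$ and $L_1\eta_n\to0$, so $L_{-1}\eta_n\to0$. Hence $\|\eta_n\|^2=(\zeta_n,L_{-1}\eta_n)\to0$ in this case too.

The expectation of each product of modes in $\zeta_n$ thus tends to its value $\omega_h$ in the highest weight state of weight $h$. By the energy bounds, (18) converges when all the moduli $|z|$ are distinct.

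Multiply (18) by $\prod(z_i-z_j)^4$, taken over all insertion points. The product is holomorphic in annuli which exhaust $\mathbb C\setminus\{0\}$, so Cauchy's formula extends the convergence to all distinct points. Therefore
$$
\omega_h(\theta T(\mathbf z)\,T(\mathbf z'))\quad\text{is positive definite on the right half-plane.} \tag{19}
$$
For $h\le h_c$ such functionals correspond to the thermal states constructed in [21]. We show that (19) fails for $h_c<h\le c/24$.

*A test observable.* Write
$$
c=1+6q^2,\quad q=b+b^{-1},\quad b=e^{i\eta},\quad0<\eta<\tfrac\pi2,\qquad h=\tfrac{q^2}4+\rho^2,\quad0<\rho\le24^{-1/2}.
$$
Let $\chi$ be a free field with $\chi(z)\chi(w)\sim-\frac12\log(z-w)$ and $T=-:\!(\partial\chi)^2\!:+\,q\partial^2\chi$. Then $\omega_h$ is the Gaussian expectation in which $\chi$ has the mean $-(q/2+i\rho)\log z$. The reflection extends antilinearly by $\chi(z)\mapsto\chi(-\bar z)$, and so it exchanges $b$ and $b^{-1}$.

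Consider the Dotsenko–Fateev integral [20]
$$
X(w_1,w_2)=\int_0^1dr\,[r(1-r)]^{b^2}:\!e^{b(2\chi(t)-\chi(w_1)-\chi(w_2))}\!:\,,\qquad t=w_1+r(w_2-w_1).
$$
It converges because $\operatorname{Re}b^2>-1$. Its Taylor coefficients at coinciding points belong to the vacuum Fock module $\mathsf F$. We claim that they lie in the Virasoro submodule $\mathsf V$ generated by the vacuum.

Put $\Delta=-\frac12-\frac34b^2$. Then $(w_2-w_1)^{-2\Delta}X$ is a product of two primaries of weight $\Delta$ and an integrated primary of weight one. Under $L_k$, $k\geq1$, the latter changes by a total derivative. Its integral vanishes for $\operatorname{Re}b^2>0$, and for our $b$ by analytic continuation. So $L_k$ maps each Taylor coefficient of $X$ to a combination of those of lower degree.

It follows that a coefficient of lowest degree outside $\mathsf V$ would be a singular vector of $\mathsf F/\mathsf V$. For $c>1$ the module $\mathsf V$ has the character $\prod_{n\ge2}(1-x^n)^{-1}$. Thus $\mathsf F/\mathsf V$ has the character of the Verma module of weight one. That module is irreducible by the Kac determinant, so the two are isomorphic, and the only singular vector has degree one. But the term of degree one in $X$ vanishes by the symmetry $r\mapsto1-r$. This proves the claim.

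The fields of $\mathsf V$ are contour integrals of products of $T$. By (19), the Taylor coefficients of $\omega_h(\theta X(w_1,w_2)\,X(w_1',w_2'))$ at the point $1$ form a positive matrix. By Wick's theorem this kernel is antiholomorphic in $w$ and holomorphic in $w'$ throughout the right half-plane. The approximation principle makes it positive definite there.

Now put $w_1=w_1'=\epsilon$ and $w_2=w_2'=1$. Introduce
$$
k=-2i\rho,\qquad g(t)=(1-t)^{b^2}(1+t),\qquad\tilde g(t)=(1-t)^{b^{-2}}(1+t).
$$
Wick's theorem gives the positive factor $\frac12\epsilon^{(q^2-1)/2}(1+\epsilon)^{-1}(1-\epsilon)^{2-2q^2}$ times
$$
I(\epsilon)=\epsilon^{iq\rho}\int_\epsilon^1\!\!\int_\epsilon^1\frac{t^{bk}\,t'^{\,k/b}}{(t+t')^2}\,g(t)\,\tilde g(t')\,g(\epsilon/t)\,\tilde g(\epsilon/t')\,dt\,dt' . \tag{20}
$$
Hence (19) implies $I(\epsilon)\ge0$ for $0<\epsilon<1$.

*Oscillation.* Substitute $t=e^{-x+y}$, $t'=e^{-x-y}$ and $\epsilon=e^{-\ell}$. Let $S(x,y)=g(t)\tilde g(t')$ for $x>|y|$, and $S=0$ otherwise. Then
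$$
I=e^{-iq\rho\ell}\int\frac{e^{\nu y}\,dy}{2\cosh^2y}\int e^{-qkx}\,S(x,y)\,S(\ell-x,-y)\,dx ,
$$
where $\nu=(b-b^{-1})k=4\rho\sin\eta<1$.

Write $S=1_{x>0}+S_1$. The remainder $S_1$ has integrable singularities at $x=|y|$ and is $O(e^{|y|-x})$ for $x>|y|+1$. It is therefore integrable with the weights $e^{\pm\nu y}/\cosh^2y$.

The term with two factors $S_1$ tends to zero as $\ell\to\infty$. For $|y|\le\ell/4$ one of the factors is $O(e^{-\ell/4})$, and for $|y|>\ell/4$ the weight is exponentially small. The other three terms give
$$
I=Ae^{-iq\rho\ell}+A'e^{iq\rho\ell}+o(1),\qquad A=\int\frac{e^{\nu y}\,dy}{2\cosh^2y}\Big[\frac1{qk}+\int e^{-qkx}S_1\,dx\Big], \tag{21}
$$
with a constant $A'$.

The expression for $A$ is holomorphic in $(b,k)$ along the path which first makes $k\ne0$ small and then rotates $b$ and $k$ to the positive axis. For positive $b$ and small positive $k$ it equals
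$$
\int_0^1\!\!\int_0^1\frac{F\,dt\,dt'}{(t+t')^2},\qquad F=t^{bk}\,t'^{\,k/b}\,g(t)\,\tilde g(t').
$$
To evaluate it, use the identity
$$
(b^{-1}\partial_t+b\,\partial_{t'})\frac F{t+t'}=F\Big[\frac k{tt'}-\frac b{(1-t)(1+t')}-\frac{b^{-1}}{(1+t)(1-t')}-\frac q{(t+t')^2}\Big].
$$
The left side integrates to zero. The first three terms on the right are products of Euler integrals. With $z=k/(k+q)$ and $\mathsf B=B(bk,1+b^2)\,B(k/b,1+b^{-2})$ we get
$$
qA=\mathsf B\,\big[k(1+z)^2-4kz+qz^2\big]=qz\,\mathsf B .
$$
Hence
$$
A=\frac k{k+q}\,\frac{\Gamma(bk)\,\Gamma(k/b)\,\Gamma(1+b^2)\,\Gamma(1+b^{-2})}{\Gamma(b(k+q))\,\Gamma((k+q)/b)} .
$$

For our parameters, $b^{\pm1}$ and $k+q$ have positive real parts. Neither Gamma function in the denominator is then at a pole, so $A\ne0$.

By (21), the mean of $I$ over large $\ell$ is zero. If $I$ were non-negative, the mean of $Ie^{iq\rho\ell}$ would vanish too, but it equals $A$. This contradiction proves (T).

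## Appendix C

In this appendix we study the strip of length $\delta$ with one insertion on each edge. Its two ends are the circles $|z|=e^{\pm\delta/2}$.

For small $\delta$ the circle $|z+\delta/4|=1$ cuts the annulus between them into two eccentric annuli. For $s,s'\in U_\delta$, the point $e^s$ lies in the outer annulus and $-e^{s'}$ in the inner one. Both points are at a distance at least ${\rm const}\cdot\delta$ from all three circles, because $\frac14\cos\frac\pi4>\frac1{10}$.

This cut writes the dilation by $e^{-\delta}$ as the composition of the maps
$$
z\mapsto e^{-\delta/2}z+\delta/4,\qquad z\mapsto e^{-\delta/2}(z-\delta/4).
$$
Each of them has the form $g_1\circ e^{-m}\circ g_2$ with $m/\delta\to\sqrt3/4$. Here $g_1,g_2$ are automorphisms of $(-1,1)$ which stay in a compact set as $\delta\to0$.

For real $s,s'$, covariance therefore gives
$$
G(s,s')=J(s,s')\;\Gamma_1\,e^{-t_1L_0}\varphi_+e^{-t_2L_0}\,\Gamma_2\,e^{-t_3L_0}\varphi_-e^{-t_4L_0}\,\Gamma_3. \tag{22}
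$$
The $\Gamma_i$ are unitaries $\Gamma(g)$ independent of $s,s'$, and $J$ is the $h$-th power of a product of Jacobians. The times are $t_1=-\log g_1^{-1}(e^{s-\delta/2})$ and $t_2=m-t_1$ for the outer annulus, and similarly $t_3,t_4$ for the inner one.

All these functions are holomorphic on $U_\delta\times U_\delta$. There $J$ is bounded uniformly in $\delta$, and $\operatorname{Re}t_i\ge{\rm const}\cdot\delta$. By (IV) alone, (22) is then a bounded holomorphic extension of $G$.

In a strip of any length, insertions at different times give a product of the operators in (IV). Insertions at equal or nearly equal times give (22) between two factors $e^{-tL_0}$. This proves the boundedness and norm continuity used in Subsect. 3.2.

To obtain (14), insert (13) into (22). The factor between $W_+$ and $W_-$ is
$$
Z^{\gamma/2}e^{-t_2L_0}\,\Gamma_2\,e^{-t_3L_0}Z^{\gamma/2},
$$
and its norm is at most $C\delta^{-\gamma}$. For the two outer factors it suffices to show that
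$$
\|Z^{1/2}e^{-tL_0}\Gamma(g)\xi\|\le C\|\xi\|_\delta\qquad\text{for }\operatorname{Re}t\ge{\rm const}\cdot\delta ,
$$
with $g$ in a compact set.

Split $\xi$ at $L_0=1/\delta$. For the lower part use $\Gamma(g)^+L_0\Gamma(g)\le CL_0$, which follows from $\pm(L_1+L_{-1})\le2L_0$, together with $L_0\le2K_\delta$ in that range. The upper part has norm at most $C\delta^{1/2}\|\xi\|_\delta$, while $\|Z^{1/2}e^{-tL_0}\|\le C\delta^{-1/2}$. This proves (14).
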